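# Renormalization to localization without approximations in the power-law Euclidean chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**We study a chain of randomly placed sites coupled by the hopping $r^{-a}$, with no on-site disorder and hence no small parameter. Localization in this Euclidean random matrix model has so far rested on numerics and on an approximate renormalization group for the bulk of the spectrum. We prove it for every $a>0$, $a\ne1$, including the non-summable range $a<1$, and without the restriction to the bulk. All but a vanishing fraction of the eigenstates are localized, wave packets do not spread, and typical tails are bounded by $R^{-\max(a,2-a)}$. The proof combines an exact screening identity with a renormalization inequality for the transmission.**

**Contents.** 1 Introduction · 2 Renormalization group approach · 3 Eigenstates of the power-law Euclidean model · 4 Conclusion and discussions · A The density of states

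## 1 Introduction

Anderson's criterion for localization [1] asks the hopping to decay faster than $r^{-d}$ in $d$ dimensions, and the counting of resonances [2] suggests that any slower decay delocalizes the particle. Deterministic isotropic hopping has turned out to be an exception. After early work of Burin and Maksimov [3], Deng et al. [4] found numerically that chains with hopping $r^{-a}$ are localized on both sides of $a=1$, with typical tails $R^{-\mu}$ and $\mu=\max(a,2-a)$. For lattices with diagonal disorder the effect has been explained by cooperative shielding [5] and by the matrix-inversion trick [6]. Later work has examined partially correlated, anisotropic and time-reversal-breaking hopping [7–9].

Here we consider Euclidean random matrices [10], where the only disorder is in the positions of the sites. The closest earlier work is that of Kutlin and Khaymovich [11]. Their renormalization group (RG) replaces a smooth hopping $f(R)$ by $f(R)/\xi^2(R)$, with $\xi(R)=\int^R f\,d^dr$, and so reproduces the exponent $\mu$. It assumes point-like effective charges, isolated pairs of resonant levels and a slow flow. The last assumption fails near a pole of the flow, which leaves room for delocalized states and a mobility edge.

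Known rigorous results do not cover this model. For lattices with independent site energies, localization is proved at strong disorder when $a>d$ [12, 13]. At arbitrary disorder in one dimension it is proved for $a>8$ [14] and, very recently, for $a>3/2$ [15]. These proofs need summable hopping, and they average over a random potential. Our diagonal is zero, and moving a site changes the matrix in a nonlinear and non-monotone way.

In this work we prove localization of the one-dimensional power-law Euclidean model for all $a>0$, $a\neq1$. For this model, the main application of [11], we remove all three assumptions. We also go beyond the bulk: no energy window contains a finite fraction of extended states, and wave packets stay confined for all times.

Several ideas are borrowed. Rare barriers were used by Simon and Spencer [16] and in [14, 15], and Ref. [15] also factorizes the hopping across a cut. Fractional moments, finite-volume criteria and weak-$L^1$ resolvent bounds come from [12, 17, 18]. Our screening identity is an exact real-space version of the charge renormalization of [3, 11] and of the inversion in [6]. The new steps are to establish this identity on random sites, to run the RG with an energy average in place of a potential average, and to pass to eigenstates when the Green's function decays only as a small power.

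## 2 Renormalization group approach

### 2.1 Main idea

The sites form a Poisson process of unit density on the line, and $\mathbb E$ is the average over it. For a bounded set $F$ let

$$H_F=\sum_{\text{sites }x,y\in F}f(x-y)\,|x\rangle\langle y|,\qquad f(t)=|t|^{-a},\quad f(0)=0. \tag{1}$$

We write $G_F(z)=(H_F-z)^{-1}$, extended by zero outside $F$. The projector on the sites of $F$ is $1_F$, and their number is $N_F$. Put $\beta=|1-a|$, so that $\mu=1+\beta$.

The system is an interval $\Lambda$ of length $L$, with levels $\varepsilon_n$ and orthonormal eigenstates $\psi_n$. To define the centre $x_n$ of $\psi_n$, halve $\Lambda$ repeatedly, always keeping the half with the larger weight of $\psi_n$. Stop when the length is below 2 and take the midpoint. The weight far from the centre is

$$w_n(R)=\sum_{|y-x_n|>R}|\psi_n(y)|^2 . \tag{2}$$

**Theorem.** *Let $a>0$, $a\ne1$. Then*

$$\lim_{R\to\infty}\limsup_{L\to\infty}\frac1L\,\mathbb E\sum_n w_n(R)=0, \tag{3}$$

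$$\lim_{R\to\infty}\limsup_{L\to\infty}\frac1L\,\mathbb E\sup_t\sum_{|x-y|>R}\big|\langle y|e^{-iH_\Lambda t}|x\rangle\big|^2=0. \tag{4}$$

*Moreover, there are $\kappa,s>0$, depending only on $a$, with the following property. For every $\delta\in(0,1)$ there are a constant $C$ and a non-random set $\mathcal E$, filling $[-1/\delta,1/\delta]$ up to measure $\delta$, such that for all $L$ and all $R\ge2$*

$$\frac1L\,\mathbb E\sum_{\varepsilon_n\in\mathcal E}w_n(R)\le CR^{-\kappa}, \tag{5}$$

$$\frac1R\,\mathbb E\sum_{\varepsilon_n\in\mathcal E}\|1_B\psi_n\|^2\,\|1_\Delta\psi_n\|^s\le CR^{-\mu s}. \tag{6}$$

*Here $B\subset\Lambda$ is any interval of length $R$, and $\Delta\subset\Lambda$ is any unit interval at distance at least $R$ from $B$ and from the ends of $\Lambda$. The mean fraction of levels outside $\mathcal E$ vanishes as $L\to\infty$ and then $\delta\to0$.*

By (6), among the states living in $B$, at most a fraction $Ct^{-s}$ have energy in $\mathcal E$ and amplitude above $tR^{-\mu}$ in $\Delta$. This is the precise meaning of $\psi_{\rm typ}(R)\lesssim R^{-\mu}$.

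We renormalize the transmission through an interval, so we never need to follow individual levels. Tripling the length essentially squares the transmission. A long interval contains a large empty gap, so the flow starts from a small value. The disorder thus supplies the missing small parameter.

We first derive the flow. The estimates that replace the effective-charge and single-resonance approximations are proved afterwards, in Secs. 2.4 and 2.5.

### 2.2 Basic equations

Fix $\delta$ and let $I=\{\delta/8\le|\varepsilon|\le1/\delta\}$. For a random function $X(\varepsilon)$ and a number $Y>0$ we write

$$X\prec Y\qquad\text{if}\qquad \mathbb E\int_I|X|^s\,d\varepsilon\le CY^s. \tag{7}$$

The exponents $s\in(0,1)$ and $\gamma>0$ depend only on $a$, and the constants $C$ only on $a$ and $\delta$. All may change from line to line. In particular, every bound is uniform in the intervals, indices and vectors involved.

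By Hölder's inequality $s$ can always be lowered. By the Cauchy–Schwarz inequality two bounds can be multiplied, whatever their correlations, at the price of halving $s$. Bounds are added using $|\sum X_j|^s\le\sum|X_j|^s$.

Vectors may depend on all site positions, but not on the energy unless this is indicated. Boole's identity [19] states that $\{\varepsilon:|\langle u|G_F(\varepsilon)|u\rangle|>t\}$ has measure $2\|u\|^2/t$. Polarization then gives the first bound below, and integration of a Lorentzian gives the second. For $\|u\|,\|v\|\le1$ and $\eta>0$,

$$\langle u|G_F(\varepsilon)|v\rangle\prec1,\qquad \sqrt\eta\,\|G_F(\varepsilon+i\eta)u\|\prec1 . \tag{8}$$

Appendix A shows that the mean density of states per unit length of any interval satisfies

$$\nu(\varepsilon)\le\frac1{a|\varepsilon|}. \tag{9}$$

Next we decompose the hopping out of an interval $A\subset\Lambda$ of length $\ell\ge1$. Choose a smooth real $\chi$, supported in $(1/2,2)$, with $\sum_{r\in2^{\mathbb Z}}\chi^2(t/r)=1$ for $t>0$. A *channel* $j=(c,r,m)$ consists of an end $c$ of $A$, a scale $r\in2^{\mathbb Z}$ and an integer $m$. Put $\varphi_j(y)=\chi(t/r)e^{i\pi mt/r}$ if $y$ lies at distance $t$ beyond $c$, and $\varphi_j=0$ elsewhere. Define

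$$u_j(x)=\frac{n_j}{2r}\int f(x-y)\varphi_j(y)\,dy\quad(x\in A),\qquad v_j=\frac{\varphi_j}{n_j},\qquad n_j=(1+|m|)\,n(r), \tag{10}$$

where $n(r)=r^{a+1}$ for $r<1$ and $n(r)=r^{\min(a,1)-1/2}$ for $r\ge1$. Expanding $f(x-y)\chi(t/r)$ in a Fourier series on $0<t<2r$ gives $f(x-y)=\sum_ju_j(x)\overline{v_j(y)}$ for $x\in A$, $y\notin A$. Hence

$$1_AG_\Lambda=G_A-\sum_jG_A|u_j\rangle\langle v_j|G_\Lambda . \tag{11}$$

Screening enters through the following notion. We say that $p(z)=e+zp'$ *represents* $u$ in $F$ if $1_Fu=H_Fp'+e$, with $e$ and $p'$ supported in $F$. Then, exactly,

$$G_F(z)u=p'+G_F(z)p(z),\qquad \langle u|\psi\rangle=\langle p(\varepsilon)|\psi\rangle\quad\text{if }H_F\psi=\varepsilon\psi . \tag{12}$$

We set $\|1_Jp\|=\|1_Je\|+\|1_Jp'\|$. Since $I$ is bounded, estimates such as (8) apply to $p(\varepsilon)$ term by term.

Finally, introduce the weights

$$\lambda_j(\rho)=\omega_m\min(r/\rho,\rho/r)^\gamma,\qquad\lambda_j=\lambda_j(1), \tag{13}$$

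where $\omega_m>0$ decays faster than any power of $|m|$ and may change from line to line. Every positive power of $\lambda_j(\rho)$ is summable over $j$, uniformly in $\rho$.

In Sec. 2.4 we construct representatives $p_j=p_j^A$ of $u_j$ in $A$, and $q_j$ of $v_j$ in $\Lambda$. The $p_j^A$ depend only on the sites in $A$, in a translation-covariant way. For $\rho\ge1$,

$$\|p_j\|\prec\lambda_j,\qquad \|1_{|x-c|>\rho}\,p_j\|\prec\lambda_j\rho^{-\gamma}, \tag{14a}$$

$$\|q_j\|\prec1,\qquad \|1_{|x-c|>\rho}\,q_j\|\prec\big((1+r)/\rho\big)^{\gamma}. \tag{14b}$$

For an interval $J$ in the middle half of $A$, and for an interval $A'\supset A$ with the same end $c$,

$$\|1_Jp_j\|\prec|J|^{1/2}\,\ell^{-1/2-\beta}\lambda_j(\ell), \tag{14c}$$

$$\|p_j^{A'}-p_j^A\|\prec\lambda_j\ell^{-\gamma}. \tag{14d}$$

Suppose that $\Lambda$ is replaced by the union of $A$ and a second interval, separated by a gap $g\ge2$, both intervals being at least $g$ long. Then (11) still holds, and

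$$\|p_j\|\,\|q_j\|\prec\lambda_j\,g^{-\gamma}. \tag{14e}$$

### 2.3 Equation for the transmission

With the weights of (14) fixed, put $P_j=\lambda_j^{-1/2}p_j$ and $Q_j=\lambda_j^{1/2}q_j$. Both families obey (14a) with new weights, and $P_j$ obeys (14d).

Let $A$ share one end with $\Lambda$, so that there is a single cut. Let $u$ and $v$ be unit vectors supported in $A$ and $\Lambda\setminus A$, at distance at least $\rho$ from the cut. Insert (12) into (11). The terms containing $p_j'$ or $q_j'$ involve only the tails in (14a,b), so

$$\langle u|G_\Lambda|v\rangle+\sum_j\langle u|G_A|P_j\rangle\langle Q_j|G_\Lambda|v\rangle\prec\rho^{-\gamma}, \tag{15}$$

where $j$ runs over the channels of the cut. We may also take for $u$ or $v$ a vector $P_l$ or $Q_l$ attached to a point at distance at least $2\rho$ from the cut. Indeed, truncating it at distance $\rho$ costs $\prec\lambda_l\rho^{-\gamma}$ by (8), and these errors are summable.

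Define the transmission of an interval $B$ by

$$T_B(\varepsilon)=\sum_{j,l}\big|\langle P_j^B|G_B(\varepsilon)|P_l^B\rangle\big|\prec1, \tag{16}$$

with $j$ at its left end and $l$ at its right end. It depends only on the sites in $B$.

This quantity controls any system containing $B$. Let $|B|=\ell$, and let unit vectors $u,v$ lie to the left and to the right of $B$, at distance at least $\ell$ from it. Apply (15) at the right end of $B$, replace $P_l^A$ by $P_l^B$ using (14d), and apply (15) to $B\subset A$. This gives

$$|\langle u|G_\Lambda|v\rangle|\le Z\,(T_B+\ell^{-\gamma}),\qquad Z\prec1 . \tag{17}$$

Now let $B$ consist of three consecutive intervals $B_1,B_2,B_3$ of length $\ell$. Use (14d) at both ends, and cut off first $B_1$ and then $B_3$ by (15). Up to an error $\prec\lambda_j\lambda_l\ell^{-\gamma}$,

$$\langle P_j^B|G_B|P_l^B\rangle=\sum_{j',l'}\langle P_j^{B_1}|G_{B_1}|P_{j'}^{B_1}\rangle\,\langle Q_{j'}|G_B|Q_{l'}\rangle\,\langle P_{l'}^{B_3}|G_{B_3}|P_l^{B_3}\rangle .$$

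The absolute values of the middle factors have a sum $\prec1$. We obtain the RG inequality

$$T_B\le Z\,\big(T_{B_1}T_{B_3}+\ell^{-\gamma}\big),\qquad Z\prec1 . \tag{18}$$

*Initial condition.* We claim that $T_B\to0$ as $|B|=3\ell\to\infty$, in measure with respect to disorder and energy. Fix $g\ge2$ and place $\mathcal N=\lfloor\ell/g\rfloor$ disjoint cells of length $g$ in $B_2$. Modify the ensemble by choosing one cell at random and deleting its sites.

The new ensemble has density $\mathcal N_0/\mathbb E\mathcal N_0$ relative to the old one, where $\mathcal N_0$ is the number of empty cells. Since $\mathcal N_0$ is binomial, the two ensembles differ in total variation by at most $(e^g/\mathcal N)^{1/2}$. In the new ensemble, (8), (11), (12) and (14e) give $\langle u|G_B|v\rangle\prec g^{-\gamma}$ for all unit vectors $u$ in $B_1$ and $v$ in $B_3$.

Let $\ell\to\infty$ and then $g\to\infty$. These matrix elements tend to zero in measure in the original ensemble, uniformly in $u,v$. By (14a), so does the sum (16).

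*Solution of the flow.* Let $\ell_k=3^k\ell_0$, and let $t_k=\min(1,T_B)$ for $|B|=\ell_k$. Absorbing factors $\max(1,T)\prec1$ into $Z$, we write (18) as

$$t_{k+1}\le Z_k\,(t_k't_k''+\ell_k^{-\gamma}),\qquad \mathbb E\int_IZ_k^s\,d\varepsilon\le C_0 .$$

Here $s,\gamma,C_0$ are now fixed and do not depend on $\ell_0$. At a given energy, $t_k'$ and $t_k''$ are independent copies of $t_k$. For $M_k(\varepsilon)=\mathbb E\,t_k^{s/4}$, Hölder's inequality with exponents $4$ and $4/3$, together with $t_k\le1$, gives

$$M_{k+1}\le(\mathbb EZ_k^s)^{1/4}\big(M_k^{3/2}+\ell_k^{-\gamma s/4}\big). \tag{19}$$

Put $\vartheta=3^{-\gamma s/8}$ and choose the parameters in the following order.

1. Take $\Gamma=16C_0/\delta$. By Markov's inequality, $\mathbb EZ_k^s\le\Gamma(k+1)^2$ for all $k$, outside a set of energies of measure $\delta/8$.
2. Take $\zeta>0$ such that $2\Gamma^{1/4}\zeta^{1/2}(k+1)^{1/2}\vartheta^{k/2}\le\vartheta$ for all $k$.
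3. Take $\ell_0$ so large that $\ell_0^{-\gamma s/4}\le\zeta^{3/2}$, and that $M_0\le\zeta$ outside a set of measure $\delta/8$.

On the remaining non-random set $S\subset I$, induction in (19) gives $M_k\le\zeta\vartheta^k$.

From now on the integral in (7) is taken over $S$. Since $T_B\le t_k(1+T_B)$, we have $T_B\prec\ell_k^{-\gamma}$. Then (17) yields

$$\langle u|G_\Lambda|v\rangle\prec R^{-\gamma} \tag{20}$$

for every interval $\Lambda$ and all unit vectors supported on opposite sides of a given interval of length $R\ge1$.

### 2.4 Effective charges

We now prove (14), using nothing from Sec. 2.3. Choose coordinates with $c=0$ and $A=[0,\ell]$. If the support of $\varphi_j$ misses the system, set $q_j=0$.

*Summable hopping, $a>1$.* Take $p_j=u_j$ and $q_j=v_j$. Integration by parts in (10) gives

$$|u_j(x)|\le\omega_m\,n(r)\,(r+x)^{-a}. \tag{21}$$

For $r\ge1$ the right side has $L^2$ norm at most $\omega_m(r+\rho)^{-\beta}$ on $x>\rho$. In the middle half of $A$ it is at most $\omega_m\ell^{-1/2-\beta}\min(r/\ell,\ell/r)^{1/2}$. For $r<1$ it is at most $r$ times its value at $r=1$. The mean of a sum over sites is the corresponding integral, so (14a,c,d) follow.

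The vector $v_j$ is supported within $2r$ of $c$, and $\mathbb E\|v_j\|^2\le C$ for $r\ge1$. For $r<1$ it vanishes unless a site falls in its support, so $\mathbb E\|v_j\|^s\le Cr^{1-s(a+1)}\le C$ for small $s$. This gives (14b). In (14e) only $r>g/2$ contributes, and the bound follows.

*Non-summable hopping, $a<1$.* We write $u_j$ and $v_j$ as potentials $f*\sigma$ of small continuous charge densities, and then move these charges onto sites. We describe the second step first.

Let $F$ be an interval, or the pair of intervals in (14e). Call a site of $F$ a *node* if no other site of $F$ lies within distance 1. For $t\in F$ let $y_1,y_2$ be the two nearest nodes and put $D(t)=1+\max_i|y_i-t|$. Define $\alpha_1,\alpha_2$ by $\alpha_1+\alpha_2=1$ and $\alpha_1y_1+\alpha_2y_2=t$. If there are fewer than two nodes, put $\alpha_i=0$ and $D=1+\operatorname{diam}F$. For every site $x\in F$,

$$\Big|f(x-t)-\sum_i\alpha_if(x-y_i)\Big|+\sum_i|\alpha_i|\,\delta_{x,y_i}\le CD(t)^4K(x-t),\qquad K(t)=\frac{|t|^{-a}}{(1+|t|)^2}. \tag{22}$$

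For $|x-t|\ge2D$ this is Taylor's formula, because charge and dipole moment are preserved. For $|x-t|<2D$ it follows from $|\alpha_i|\le D$ and $f(x-y_i)\le1$.

The variable $D(t)$ has a uniform exponential tail. Indeed, for $\rho\le\operatorname{diam}F$ the $\rho$-neighbourhood of $t$ contains a subinterval of $F$ of length $\rho/4$. Each cell of length 3 in it, independently and with fixed probability, has exactly one site, located in its middle third. Such a site is a node. One additional site spoils at most one cell.

Given a non-random $\sigma\in L^2(F)$, put $p'=\int\sigma(t)\sum_i\alpha_i|y_i\rangle\,dt$ and $e=f*\sigma-H_Fp'$. This represents $f*\sigma$ in $F$. The Mecke formula [20] expresses the mean of a sum over sites as an integral over the position of one added site. With (22) and Minkowski's inequality it gives

$$\mathbb E\|1_Jp\|^2\le C\int_J(K*|\sigma|)^2\,dx . \tag{23}$$

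The kernel $K$ is integrable, with mass at most $C/\rho$ beyond distance $\rho$. By Young's inequality,

$$\|p\|\prec\|\sigma\|_2,\qquad\|1_{|x|>\rho}\,p\|\prec\|1_{|x|>\rho/2}\,\sigma\|_2+\rho^{-1}\|\sigma\|_2 . \tag{24}$$

The densities come from classical potential theory [21, 22]. The kernel $f=|t|^{\beta-1}$ is proportional to the Green's function of the symmetric $\beta$-stable process. Let $h_F(t,y)$ be the density of the point where this process, started at $y\notin F$, first enters $F$. Then $f(x-y)=\int_Ff(x-t)h_F(t,y)\,dt$ for $x\in F$, and

$$h_{[c_1,c_2]}(x,y)=\frac{\sin(\pi\beta/2)}{\pi}\left|\frac{(y-c_1)(y-c_2)}{(x-c_1)(x-c_2)}\right|^{\beta/2}\frac1{|x-y|}. \tag{25}$$

For two intervals, $h_F$ is bounded on each by the corresponding kernel (25), since a first entry into the union is a first entry into one of them.

*The vectors $p_j$.* On $A$ we have $u_j=f*\sigma_j$, where $\sigma_j=(n_j/2r)\int h_A(\cdot,y)\varphi_j(y)\,dy$. Each $y$-derivative of (25) costs a factor $C/r$ on the support of $\varphi_j$. Integration by parts therefore gives

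$$|\sigma_j(x)|\le\omega_m\,n(r)\left[\frac{r(\ell+r)}{x(\ell-x)}\right]^{\beta/2}\frac1{x+r}. \tag{26}$$

The edge singularities are square integrable because $\beta<1$. Put $\beta_0=\min(\beta,1/2)$. For $r\ge1$, where $n(r)=r^{1/2-\beta}$, the $L^2$ norm of (26) on $x>\rho$ is at most $\omega_m\max(r,\rho)^{-\beta}$ if $r\le\ell$, and at most $\omega_m\ell^{-\beta}(\ell/r)^{1/2}$ if $r>\ell$. In both cases

$$\|1_{x>\rho}\,\sigma_j\|_2\le\omega_m\max(r,\rho)^{-\beta_0}. \tag{27}$$

For $r<1$ the bound (26) is at most $r^a$ times its value at $r=1$. With (24) this proves (14a).

For $\ell/8<x<7\ell/8$, Eq. (26) gives $|\sigma_j|\le\ell^{-1/2-\beta}\lambda_j(\ell)$. The rest of the charge contributes at most $C\ell^{-2}\|\sigma_j\|_1\le\ell^{-3/2}\lambda_j$ to $K*|\sigma_j|$ in the middle half. This obeys the same bound for $\gamma\le1-\beta$, so (23) proves (14c).

For (14d), the scales $r\ge\sqrt\ell$ and the charge at $x\ge\sqrt\ell$ contribute $\prec\ell^{-\gamma}$ by (27). So does the part of $p_j^{A'}$ outside $A$. For $r,x<\sqrt\ell$, Eq. (25) gives $h_{A'}/h_A=1+O(\ell^{-1/2})$, and both constructions use the same nodes except with probability exponentially small in $\ell$. The difference is thus $\prec(1+|m|)\ell^{-\gamma}$. It is also $\prec\lambda_j$, and the geometric mean of the two bounds is (14d).

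*The vectors $q_j$.* For $r<1$ take $q_j=v_j$ as before. For $r\ge1$, invert the Riesz potential on the whole line. This gives $v_j=f*\sigma^0$, where

$$\sigma^0(y)\propto\int\frac{v_j(y)-v_j(y')}{|y-y'|^{1+\beta}}\,dy',\qquad|\sigma^0|\le Cr^{-1/2}W^{-1-\beta},\qquad W(y)=1+\frac{|y|}r .$$

In particular $\|W^\beta\sigma^0\|_2\le C$. We keep the charge inside the system and move the rest onto the system with $h_F$. The resulting density $\sigma$ produces the same potential there.

Let $U$ be an interval of the system, and let $d_x,d_y$ be the distances of $x\in U$ and $y\notin U$ from its boundary. For the channels that contribute, $U$ lies within $2r$ of the origin. Hence $d_y\le2rW(y)$ and $W(x)\le3W(y)|x-y|/d_y$. Also $|x-y|\ge d_x+d_y$. Equation (25) then gives

$$W(x)^{\beta/2}h_U(x,y)\le C\Big(1+\frac r{|U|}\Big)^{\beta/2}\,\frac{W(y)^\beta}{d_x^{\beta/2}(d_x+d_y)^{1-\beta/2}} .$$

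A non-negative kernel $k$ on the half-line, homogeneous of degree $-1$, is bounded on $L^2$ if $\int_0^\infty k(1,t)t^{-1/2}dt<\infty$ [23]. This holds here because $\beta<1$. Therefore

$$\|1_UW^{\beta/2}\sigma\|_2\le C\,(1+r/|U|)^{\beta/2}. \tag{28}$$

For $U=\Lambda$ only $r\le2|\Lambda|$ contributes, and (24) proves (14b). In (14e) we have $|U|\ge g$ and $r>g/2$. Thus $\|p_j\|\|q_j\|\prec\omega_mr^{-\beta_0}(r/g)^{\beta/2}$, which proves (14e) because $\beta/2<\beta_0$.

The bare coupling of two regions of size $r$ has norm of order $\xi(r)\sim r^\beta$. Equations (27) and (28) reduce it to $r^{-\beta}$ for $r\le\ell$, by the first estimate above (27). This is the factor $\xi^{-2}$ of [11], now without approximation.

### 2.5 Counting of resonances

The bound (20) holds at typical energies, whereas the levels $\varepsilon_n$ are correlated with the disorder. We bridge this gap by showing that most levels of a box move by much less than their spacing when the box is coupled to the rest. This is the Thouless criterion [24]. The use of a density-of-states bound to leave fixed energy is in the spirit of [25].

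By the Lebesgue density theorem there are $\eta_0<\delta/16$ and $\mathcal E\subset S$, with $|S\setminus\mathcal E|\le\delta/4$, such that

$$|S\cap[\varepsilon-\eta,\varepsilon+\eta]|\ge\eta\qquad(\varepsilon\in\mathcal E,\ \eta\le\eta_0). \tag{29}$$

This is the set $\mathcal E$ of the theorem. Let $B\subset\Lambda$ have length $\ell$, and let $H_B$ have eigenstates $\phi$ with levels $\varepsilon_\phi$. Define

$$\mathcal L_B=\sum_{\varepsilon_n\in\mathcal E}\ \sum_{\phi:\,|\varepsilon_\phi-\varepsilon_n|>\eta}|\langle\phi|\psi_n\rangle|^2 .$$

We may assume that $\ell$ is large, since (31) and (32) below are trivial for bounded $\ell\ge1$. Let $z=\varepsilon+i\eta$ with $\eta\le1/\ell$. We first show that

$$\sqrt\eta\,\|G_B(z)u_j\|\prec\lambda_j\ell^{-\gamma},\qquad\sqrt\eta\,\|G_\Lambda(z)v_j\|\prec1 . \tag{30}$$

The second bound follows from (8), (12) and (14b). For the first, (8), (12) and (14a) reduce the problem to a unit vector $u$ supported within $\rho=\ell^{1/4}$ of an end of $B$. Let $A\subset B$ be the interval of length $2\rho$ at that end, and put $w=G_A(\varepsilon)u$. Applying $H_B-z$ to $w$ gives

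$$G_B(z)u=w+i\eta\,G_B(z)w-\sum_lG_B(z)v_l\,\langle u_l|w\rangle ,$$

where $l$ runs over the channels at the inner end of $A$. The set where $\|G_A(\varepsilon)\|>t$ has measure at most $2N_A/t$, so $\|w\|\prec\rho$. By (12), (14a) and (20), $\langle u_l|w\rangle\prec\lambda_l\rho^{-\gamma}$. Hence $\sqrt\eta\|G_B(z)u\|\prec\sqrt\eta\,\rho+\rho^{-\gamma}$, which proves (30).

Now consider $\Xi=\eta\,(1_BG_\Lambda(z)-G_B(z))$, whose norm is at most 2. By (11) it is a sum of rank-one terms. We use the inequality $\operatorname{Tr}|X+Y|^s\le\operatorname{Tr}|X|^s+\operatorname{Tr}|Y|^s$, valid for $0<s\le1$ [26]. It gives

$$\operatorname{Tr}\Xi^\dagger\Xi\le4\operatorname{Tr}|\Xi|^s\le4\sum_j\big(\eta\,\|G_B(z)u_j\|\,\|G_\Lambda(z)v_j\|\big)^s .$$

By (30) there is $\kappa>0$, independent of $\eta$, such that $\mathbb E\int_S\operatorname{Tr}\Xi^\dagger\Xi\,d\varepsilon\le C\ell^{-2\kappa}$. On the other hand,

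$$\langle\phi|\Xi|\psi_n\rangle=\langle\phi|\psi_n\rangle\,\frac{\eta\,(\varepsilon_\phi-\varepsilon_n)}{(\varepsilon_n-z)(\varepsilon_\phi-z)} .$$

The fraction has modulus at least $1/4$ when $|\varepsilon-\varepsilon_n|\le\eta<|\varepsilon_\phi-\varepsilon_n|$. By (29), $\int_S\operatorname{Tr}\Xi^\dagger\Xi\,d\varepsilon\ge\eta\mathcal L_B/16$. Therefore

$$\mathbb E\,\mathcal L_B\le C\ell^{1-\kappa}\qquad\text{for }\eta=\ell^{-1-\kappa}. \tag{31}$$

This has a consequence that replaces the average over a random potential. Let $\mathcal B$ be a union of $\mathcal K$ energy intervals, determined by the sites *outside* $B$. Then

$$\frac1\ell\,\mathbb E\sum_{\varepsilon_n\in\mathcal E\cap\mathcal B}\|1_B\psi_n\|^2\le C\big(\mathbb E|\mathcal B\cap S|+\eta\,\mathbb E\mathcal K+\ell^{-\kappa}\big). \tag{32}$$

To prove it, expand $\|1_B\psi_n\|^2=\sum_\phi|\langle\phi|\psi_n\rangle|^2$. The terms with $|\varepsilon_\phi-\varepsilon_n|>\eta$ are covered by (31). The others sum to at most the number of levels of $H_B$ in the $\eta$-neighbourhood of $\mathcal E\cap\mathcal B$.

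Applying (29) to a maximal $2\eta$-separated subset of $\mathcal E\cap\mathcal B$ shows that this neighbourhood has measure at most $6(|\mathcal B\cap S|+2\eta\mathcal K)$. It is independent of $H_B$, so (9) gives (32).

## 3 Eigenstates of the power-law Euclidean model

*Localization.* Let $B,B'$ be the halves, of length $\ell$, of an interval in the subdivision of $\Lambda$. Let $\mathcal B$ be the closed $\eta$-neighbourhood of the spectrum of $H_{B'}$. States with $\varepsilon_n\in\mathcal B$ have little weight in $B$, by (32). For the others, the whole weight in $B'$ is counted in $\mathcal L_{B'}$. Thus

$$\mathbb E\sum_{\varepsilon_n\in\mathcal E}\min\big(\|1_B\psi_n\|^2,\|1_{B'}\psi_n\|^2\big)\le C\ell^{1-\kappa}. \tag{33}$$

By the definition of $x_n$, the weight $w_n(R)$ is at most the sum of these minima over all pairs of halves with $\ell>R/2$. There are $L/2\ell$ pairs at scale $\ell$. Summing the geometric series proves (5).

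Appendix A shows that the levels with $|\varepsilon|>1/\delta$ or $|\varepsilon|<\sqrt\delta$ form a vanishing fraction as $L\to\infty$ and then $\delta\to0$. By (9), the other levels outside $\mathcal E$ form a fraction at most $\sqrt\delta/a$. This proves the last assertion of the theorem and, since $w_n\le1$, also (3).

*Dynamics.* Let $O=\sum_xe^{ikx}|x\rangle\langle x|$ and $O'=\sum_ne^{ikx_n}|\psi_n\rangle\langle\psi_n|$. The second operator commutes with $\mathcal U=e^{-iH_\Lambda t}$. In the Hilbert–Schmidt norm,

$$\sum_{x,y}2\big(1-\cos k(x-y)\big)|\mathcal U_{xy}|^2=\|[O,\mathcal U]\|_{\rm HS}^2\le4\|O-O'\|_{\rm HS}^2\le4k^2RN_\Lambda+16\sum_nw_n(\sqrt R).$$

Average over $0<k<2/R$. The coefficient on the left is then at least 1 for $|x-y|>R$. The right side does not depend on $t$, so (3) implies (4).

*Decay of the Green's function.* We now improve the exponent in (20). Put the centre of $\Delta$ at the origin, and consider the statement

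$$\langle u|G_F|v\rangle\prec R^{-\tau} \tag{34}$$

for all $R\ge1$, all intervals $F$ centred at the origin, and all unit vectors $u$ in $\Delta$ and $v$ in $|x|\ge R$. It holds for $\tau=0$ by (8). Assume it for some $\tau\ne1/2$, and let $A=[-R/2,R/2]$ with $R\ge8$.

Split $p_j^A$ into the part with $|x|>R/4$, dyadic shells $|x|\sim\rho\le R/4$, and the core $|x|<1$. Use (14a) for the first part and (14c) for the others. Then (8), (12) and (34) give

$$\langle u|G_A|u_j\rangle\prec\lambda_jR^{-\tau}+\lambda_j(R)\,R^{-1/2-\beta}\big(1+R^{1/2-\tau}\big), \tag{35}$$

where the bracket is the geometric sum of $\rho^{1/2-\tau}$.

Splitting $q_j$ at distance $R/4$ from its cut, and using (14b) and (20), gives $\langle v_j|G_F|v\rangle\prec\min\{1,((1+r)/R)^{\gamma_1}\}$. We take $\gamma_1\le\beta$ so small that $\lambda_j(1+r)^{\gamma_1}$ is still bounded by a weight of the form (13). This choice does not depend on $\tau$. Equation (11) now yields

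$$\langle u|G_F|v\rangle\prec R^{-\tau-\gamma_1}+R^{-1/2-\beta}.$$

After finitely many steps, which can be chosen to avoid $\tau=1/2$, we reach $\tau=1/2+\beta$.

Insert this value in (35) and take for $u$ the $k$-th site of $\Delta$. That site exists with probability at most $C2^{-k}$, so we may sum over $k$:

$$\|1_\Delta G_Au_j\|\prec\theta_jR^{-1/2-\beta},\qquad\theta_j=\lambda_j+\lambda_j(R). \tag{36}$$

*Wave function tails.* Let $B$ and $\Delta$ be as in (6), with $R\ge8$; smaller $R$ are trivial. The interval $A$ lies in $\Lambda\setminus B$. If $\varepsilon_n$ is not a level of $H_A$, the eigenvalue equation gives $1_A\psi_n=-\sum_jG_A(\varepsilon_n)u_j\langle v_j|\psi_n\rangle$. Hence

$$\|1_\Delta\psi_n\|^2\le X(\varepsilon_n)\,Y_n,\qquad X(\varepsilon)=\sum_j\frac{\|1_\Delta G_A(\varepsilon)u_j\|^2}{\theta_j},\qquad Y_n=\sum_j\theta_j|\langle v_j|\psi_n\rangle|^2 . \tag{37}$$

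We estimate both factors under the measure $\mathbb M=R^{-1}\mathbb E\sum_{\varepsilon_n\in\mathcal E}\|1_B\psi_n\|^2(\cdot)$, whose total mass is at most 1.

By (36), $X\prec R^{-1-2\beta}$. The function $X$ is rational, of degree at most $2N_A$, and depends only on the sites in $A$. The set where $X>tR^{-1-2\beta}$, together with the spectrum of $H_A$, is therefore a union of at most $3N_A+1$ intervals. By (32), its $\mathbb M$-measure is at most $C(t^{-s}+R^{-\kappa})$.

For the second factor, (12) and completeness give the sum rule

$$\sum_{\varepsilon_n\in I}Y_n\le C\sum_j\theta_j\|q_j\|^2\prec1 .$$

Since $\sum_n\|1_B\psi_n\|^2=N_B$, Hölder's inequality gives

$$\mathbb M[Y_n^s]\le R^{-1}\,\mathbb E\Big[N_B^{1-s}\Big(\sum_{\varepsilon_n\in I}Y_n\Big)^s\Big]\le CR^{-s}.$$

Thus $Y_n>t/R$ has measure at most $Ct^{-s}$. Combining the two estimates in (37),

$$\mathbb M\big(\|1_\Delta\psi_n\|>tR^{-1-\beta}\big)\le C\,(t^{-s}+R^{-\kappa}). \tag{38}$$

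The event is empty for $t\ge R^\mu$, and $R^{-\kappa}\le t^{-\kappa/\mu}$ otherwise. So the left side decays as a fixed power of $t$, uniformly in $R$. Integrating over $t$ with a smaller $s$ proves (6).

## 4 Conclusion and discussions

We have proved that positional disorder alone localizes the power-law Euclidean chain for every $a>0$, $a\ne1$. The result includes the energies at which the RG of [11] loses control, so there is no mobility edge bounding a finite fraction of extended states. The dual exponent has a simple origin. On both sides of $a=1$, the effective coupling across a cut at scale $r$ is $r^{-|1-a|}$.

The theorem has limits. Equation (6) is an upper bound with the predicted exponent, and we do not prove a matching lower bound. The exponent $\kappa$ is not optimized, and the constants grow as $\delta\to0$. A vanishing fraction of extended states is allowed, in agreement with the high-energy collective states described in [11].

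The critical point $a=1$ remains open, because the channel weights no longer decay as a power. So does $d\ge2$, where an empty region does not cut the system. General smooth kernels would need a substitute for (9), whose proof uses homogeneity.

## A The density of states

*Proof of (9).* Dilations were used for such bounds in [27]. Here we combine a dilation with interlacing. Let $n(\varepsilon;\varrho,\ell)$ be the mean number of levels above $\varepsilon>0$, at density $\varrho$ and length $\ell$. Adding a site raises the number of such levels by 0 or 1. Dilating all positions by $b>1$ multiplies $H$ by $b^{-a}$. Hence

$$n(b^a\varepsilon;1,\ell)=n(\varepsilon;b^{-1},b\ell)\ge n(\varepsilon;b^{-1},\ell)\ge n(\varepsilon;1,\ell)-(1-b^{-1})\ell .$$

The mean number of levels in $(\varepsilon,b^a\varepsilon]$ is thus at most $\ell\ln b$, which is (9). For $\varepsilon<0$, count the levels below $\varepsilon$.

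*Large energies.* Split $f(t)=\Gamma(a)^{-1}\int_0^\infty k^{a-1}e^{-k|t|}dk$ at $k=1$. The part $k<1$, with its constant diagonal restored, is a positive matrix of trace $CN_\Lambda$. The part $k>1$ is a kernel whose $s$-th power is integrable for $s<\min(1,1/a)$. The trace inequality of [26] gives $\mathbb E\operatorname{Tr}|H_\Lambda|^s\le C_aL$. The fraction of levels with $|\varepsilon|>1/\delta$ is therefore at most $C_a\delta^s$.

*Zero energy.* Let $G=G_\Lambda(i\eta)$ with $\eta<1$, and put $b_x=\eta\operatorname{Im}G_{xx}=\|\eta G|x\rangle\|^2\le1$. The number of levels in $[-\eta,\eta]$ is at most $2\sum_xb_x$.

Take an interval $J$ of fixed length whose unit neighbourhood $A$ lies in $\Lambda$, and put $b_J=\sum_{x\in J}b_x$. We show that $\mathbb E\,b_J\le3+o(1)$ as $\eta\to0$, uniformly in $L$ and in the position of $J$. The limiting fraction of levels at zero is then at most $6/|J|$, and so vanishes.

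Add a site at $t\in J$, and let $f_t$ be the vector with components $f(t-x)$. The resolvent changes by a rank-one matrix of norm at most $2/\eta$, so $b_J$ changes by at most 2. By the Schur complement formula, the new site has $b_t\le(1+\|Gf_t\|^2)^{-1}$. The Mecke formula, applied on the event $b_J>3$, gives

$$\mathbb E\,b_J\le3+\mathbb E\left[1_{b_J>1}\int_J\frac{\eta^2\,dt}{\eta^2+\|\eta Gf_t\|^2}\right]. \tag{39}$$

If $b_J>1$, some site $x_0\in J$ has $b_{x_0}>1/N_A$. The norm in (39) is at least $|\Phi(t)|$, where

$$\Phi(t)=\eta^2\langle x_0|G^\dagger G|f_t\rangle=\sum_{x\in A}c_xf(t-x)+\Phi_1(t),\qquad|c_x|\le1,\quad c_{x_0}>1/N_A .$$

The term $\Phi_1$ comes from the sites outside $A$. It is holomorphic within distance $1/2$ of $J$. There (10) gives $|u_j(t)|\le\lambda_j$, so (12) and (14b) bound $\Phi_1$ by $C\sum_j\lambda_j\|q_j\|\prec1$.

Outside an event of arbitrarily small probability, this bound, $N_A$ and the inverse spacings in $A$ are all below a fixed constant. Take any sequence of such configurations with $b_J>1$ and $\eta\to0$. Along a subsequence the positions and coefficients converge, and so does $\Phi_1$, by Montel's theorem.

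The limit of $\Phi$ is singular at the limit of $x_0$ and analytic between its singularities. Each interval of analyticity in $J$ ends at a singularity, so the limit is nonzero almost everywhere. By dominated convergence the integral in (39) tends to zero. Since the sequence was arbitrary, the convergence is uniform. The integral never exceeds $|J|$, so the excluded event contributes arbitrarily little. This completes the proof.
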